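\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting paths of even length in planar graphs\\ with one random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wu proved that, for fixed $\ell\ge2$, the maximum number of paths of length $2\ell$ in an $n$-vertex planar graph is $4\ell(n/\ell)^{\ell+1}+O(n^\ell)$, as conjectured by Ghosh et al. We give a short new proof, including the error term. Every vertex selects its two neighbours of largest degree. Euler's formula shows that few paths disregard these selections, and a random walk counts the others.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. Let $P_k$ be the path on $k$ vertices, and let $f(n,H)$ be the maximum number of unlabelled, not necessarily induced, copies of $H$ in an $n$-vertex planar graph. We prove the following explicit form of the theorem of Liu and Wu~\cite{LW}.

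\begin{theorem}\label{main}
For all integers $\ell\ge2$ and $n\ge3\ell$,
\[
4\ell\Bigl(\frac n\ell-3\Bigr)^{\ell+1}\le f(n,P_{2\ell+1})\le 4\ell\Bigl(\frac n\ell\Bigr)^{\ell+1}+8\ell(6n)^\ell .
\]
In particular, $f(n,P_{2\ell+1})=4\ell(n/\ell)^{\ell+1}+O(n^\ell)$ for every fixed $\ell\ge2$.
\end{theorem}

\paragraph{Previous results.}
Ghosh et al.~\cite{G} conjectured the asymptotic formula, gave the construction for the lower bound, and proved the case $\ell=2$. Cox and Martin~\cite{CM} reduced the upper bound on the leading coefficient to an optimization problem on weighted graphs, which they solved for $\ell=3$. Cohen Antonir and Shapira~\cite{CS} found the leading coefficient for all $\ell$ up to an absolute constant factor. Liu and Wu~\cite{LW} proved the full conjecture in July 2026. To our knowledge, theirs is the only previous proof.

That proof has two halves. One applies Hakimi's orientation theorem to the bipartite double cover of the graph, classifies lifted paths by their sets of sources, and arrives at a sum over an auxiliary weighted graph. The other bounds this sum by a chain of three inequalities: a bound for rooted paths proved by induction, a degree-sensitive version proved by reweighting, and a final bound proved by symmetrization and a one-variable optimization.

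\paragraph{What is new.}
Our contribution is a simpler proof, which replaces both halves.
\begin{itemize}
\item Lemma~\ref{bad} obtains the error term from an explicit rule: keep the two neighbours of largest degree. It needs no double cover, orientation theorem or classification of sources.
\item Lemma~\ref{good} obtains the main term by computing the probability that a random walk traces a given path. It needs no weighted graph, rooted-path lemma, induction or calculus.
\end{itemize}
We use only the AM--GM inequality and two consequences of Euler's formula: a planar graph on $v$ vertices has at most $3v$ edges, and at most $2v$ if it is bipartite. The whole proof is in Section~\ref{proof}.

\paragraph{Ideas from earlier work.}
The plan of keeping two neighbours of each vertex, and the pairing of a path with its reverse, appear in~\cite{LW}. Applying AM--GM to disjoint sets of choices underlies the rooted-path bounds in~\cite{CS,Lv}. Counting paths through the probability of growing them at random goes back at least to Rosenbluth and Rosenbluth~\cite{RR}; see also Knuth~\cite{K}. Inequality~\eqref{sum} below is in the spirit of the bound $\sum_{uv\in E}\min\{d(u),d(v)\}=O(n)$ for planar graphs, due to Chiba and Nishizeki~\cite{CN}. We do not rely on any result of these papers.

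\section{The proof}\label{proof}

Let $G$ be a planar graph on $n$ vertices, and write $d(u)$ for the degree of $u$. The \emph{favourites} of a vertex $x$ are its two neighbours of largest degree, with ties broken arbitrarily. If $d(x)\le2$, all neighbours of $x$ are favourites. Put
\[
S(u)=\{x: u\text{ is a favourite of }x\}.
\]
Call a path $x_0u_1x_1u_2\cdots u_\ell x_\ell$ \emph{good} if $x_{i-1},x_i\in S(u_i)$ for all $1\le i\le\ell$, and \emph{bad} otherwise. This does not depend on the direction in which the path is read. The upper bound in Theorem~\ref{main} is the sum of the bounds in the next two lemmas.

\begin{lemma}\label{bad}
There are at most $8\ell(6n)^\ell$ bad paths.
\end{lemma}

\begin{proof}
Let $B$ be the set of ordered pairs $(x,u)$ such that $u$ is a neighbour of $x$ but not a favourite of $x$. For an integer $t\ge1$, let $A_t=\{u:d(u)\ge t\}$, and let $X_t$ be the set of vertices outside $A_t$ with at least three neighbours in $A_t$. If a vertex has at most two neighbours in $A_t$, then all of these are its favourites; otherwise exactly two are. Treating $x\in A_t$ and $x\in X_t$ separately, we see that the number of pairs $(x,u)\in B$ with $u\in A_t$ is at most
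\[
2e(A_t)+e(X_t,A_t)-2|X_t|\le 6|A_t|+2(|X_t|+|A_t|)-2|X_t|=8|A_t|,
\]
where $e$ counts the edges inside a set or between two sets. Summing over $t\ge 1$ gives
\begin{equation}\label{sum}
\sum_{(x,u)\in B}d(u)\le 8\sum_u d(u)\le48n .
\end{equation}

Every bad path, read in a suitable direction, has $(x_{i-1},u_i)\in B$ for some $i$. Cut it into the triple $x_{i-1}u_ix_i$, the edges $x_{j-1}u_j$ for $j<i$, and the edges $u_jx_j$ for $j>i$. There are $\ell$ choices for $i$, at most $48n$ for the triple by~\eqref{sum}, and at most $6n$ for each of the $\ell-1$ directed edges. The product is $8\ell(6n)^\ell$.
\end{proof}

\begin{lemma}\label{good}
There are at most $M:=4n(n/\ell)^\ell=4\ell(n/\ell)^{\ell+1}$ good paths.
\end{lemma}

\begin{proof}
Generate a random walk $x_0u_1x_1\cdots u_\ell x_\ell$ as follows, stopping with no output if some step is impossible.
\begin{enumerate}
\item Choose $(x_0,u_1)$ uniformly from the at most $2n$ pairs with $x_0\in S(u_1)$.
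\item For $i=1,\dots,\ell-1$, choose $x_i$ uniformly from $S_i=S(u_i)\setminus\bigcup_{j<i}S(u_j)$, and let $u_{i+1}$ be the favourite of $x_i$ other than $u_i$.
\item Choose $x_\ell$ uniformly from $S(u_\ell)$.
\end{enumerate}
The walk traces at most one path. So it suffices to show that each good path is traced, in one direction or the other, with probability at least $1/M$.

Fix a good path $x_0u_1x_1\cdots u_\ell x_\ell$, and define the sets $S_i$ from it as in step~2. For $1\le i<\ell$, the favourites of $x_i$ are exactly $u_i$ and $u_{i+1}$, so $x_i\in S_i$. Thus the path is a possible output. Put $a_i=|S_i|$, $a=a_1=|S(u_1)|$ and $b=|S(u_\ell)|$. The sets $S_i$ are disjoint, so the $\ell$ numbers $a_1/2,\ a_1/2,\ a_2,\dots,a_{\ell-1}$ have sum at most $n$. By AM--GM,
\begin{equation}\label{amgm}
a_1\prod_{i=1}^{\ell-1}a_i\le4(n/\ell)^\ell .
\end{equation}
The path is therefore traced in the given direction with probability at least
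\[
\frac1{2n}\cdot\frac1{a_1\cdots a_{\ell-1}}\cdot\frac1b\ \ge\ \frac1{2M}\cdot\frac ab .
\]
The same argument applies to the reverse direction, with $a$ and $b$ exchanged. The total probability is at least $\frac1{2M}\bigl(\frac ab+\frac ba\bigr)\ge\frac1M$.
\end{proof}

\paragraph{The lower bound.}
We use the construction of~\cite{G}. Let $q=\lfloor n/\ell\rfloor-1\ge2$. Take vertices $h_i$ for $i\in\mathbb Z/\ell\mathbb Z$, and for each $i$ add $q$ new vertices adjacent to $h_i$ and $h_{i+1}$. Add isolated vertices to reach $n$ vertices. This graph is planar: apart from the isolated vertices, it is a subdivision of a cycle with parallel edges.

Count the paths $x_0u_1\cdots u_\ell x_\ell$ in which the $u_j$ are the vertices $h_i$. There are $\ell$ choices for $u_1$ and $2q$ for $x_1$, and these determine $u_2,\dots,u_\ell$. There are then $q$ choices for each of $x_2,\dots,x_{\ell-1}$, and at least $2q-2$ for each of $x_0$ and $x_\ell$. Each path arises twice, so the number of paths is at least
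\[
\ell q^{\ell-1}(2q-2)^2\ge4\ell(q-1)^{\ell+1}\ge4\ell(n/\ell-3)^{\ell+1}.
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Two by-products}

\paragraph{Other surfaces.}
Lemma~\ref{good} does not use planarity. For graphs embeddable in a surface of Euler genus $g$, the two edge bounds become $3v+3g$ and $2v+2g$. In Lemma~\ref{bad}, the bound $8|A_t|$ then becomes $8|A_t|+8g$. Summing over $1\le t\le n$ shows that the left side of~\eqref{sum} is $O_g(n)$, so there are $O_{g,\ell}(n^\ell)$ bad paths. The planar construction still applies. Hence the maximum number of copies of $P_{2\ell+1}$ is $4\ell(n/\ell)^{\ell+1}+O_{g,\ell}(n^\ell)$ on every fixed surface.

\paragraph{The Cox--Martin optimization problem.}
The same walk gives the other theorem of~\cite{LW}, which was conjectured in~\cite{CM}. Let $\mu$ be a probability measure on the edges of a finite complete graph, and put $\mu(u)=\sum_{v\ne u}\mu(uv)$. The theorem states that, for $\ell\ge2$, the largest possible value of
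\[
\rho=\sum_{u_1,\dots,u_\ell\text{ distinct}}\mu(u_1)\mu(u_\ell)\prod_{i=1}^{\ell-1}\mu(u_iu_{i+1})
\]
is $8/\ell^\ell$. This value is attained by the uniform measure on an $\ell$-cycle, or on a single edge if $\ell=2$.

For the upper bound, choose $u_1$ with probability $\mu(u_1)/2$. For $i=1,\dots,\ell-1$, let $a_i$ be the mass of the edges from $u_i$ to unvisited vertices. Stop if $a_i=0$, and otherwise move to an unvisited vertex $u_{i+1}$ with probability $\mu(u_iu_{i+1})/a_i$. These sets of edges are disjoint, so~\eqref{amgm} holds with $1$ in place of $n$. Also $a_1=\mu(u_1)$. A sequence of distinct vertices with $w=\prod_i\mu(u_iu_{i+1})>0$ therefore has probability
\[
\frac{\mu(u_1)\,w}{2a_1\cdots a_{\ell-1}}\ge\frac{\ell^\ell}8\,\mu(u_1)^2w .
\]
The sequence and its reverse together have probability at least $\frac{\ell^\ell}8\cdot2\mu(u_1)\mu(u_\ell)w$, which is $\ell^\ell/8$ times their contribution to $\rho$. Summing over these pairs gives $\ell^\ell\rho/8\le1$.

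\end{document}
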